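\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}}
\newcommand{\Hs}[1]{\mathcal{H}^{#1,p}_{FIO}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\wave}{e^{it\sqrt{-\Delta}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
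\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Spherical maximal functions and decoupling]{Spherical maximal functions and decoupling on sets of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\geq3$ and $2<p<\frac{2(n+1)}{n-1}$ we determine, up to the endpoint, the exponents $s$ for which the local spherical maximal function and the half-wave maximal function map $\Hs{s}(\Rn)$ to $L^{p}(\Rn)$. This is the range of $p$ left open by Ghosh, Liu, Rozendaal and Song. The critical exponent is piecewise affine in $1/p$. For $n\geq5$ it has three pieces, two of which come from Gauss sums. We obtain it from a sharp $\ell^{p}$ decoupling inequality for the light cone on sets of codimension one, which in turn rests on a new incidence theorem for light planks.
\end{abstract}

\maketitle

\section{Introduction}

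Let $n\geq3$, and consider the local spherical maximal function
\[
\Ma_{[1,2]}f(x):=\sup_{1\leq t\leq2}\Big|\int_{S^{n-1}}f(x-ty)\,\ud S(y)\Big|.
\]
Ghosh, Liu, Rozendaal and Song \cite{GLRS} asked how much regularity, measured in the Hardy spaces $\Hs{s}=\Hs{s}(\Rn)$ for Fourier integral operators, is needed for $\Ma_{[1,2]}f$ to lie in $L^{p}$. They found the answer for $p\leq2$ and for $p\geq\frac{2(n+1)}{n-1}$. Here we find it for the remaining $p$.

\subsection{Main results}

For $2<p<\frac{2(n+1)}{n-1}$, write $s(p):=\frac{n-1}{2}(\frac12-\frac1p)$ and
\begin{equation}\label{eq:sstar}
s_{*}(p):=\max\Big\{\frac1p-s(p),\ \frac1p-\frac{1}{2n},\ \frac{n-1}{2(n+1)}\Big\}.
\end{equation}

\begin{theorem}\label{thm:sphere}
Let $n\geq3$ and $2<p<\frac{2(n+1)}{n-1}$. The inequality
\[
\|\Ma_{[1,2]}f\|_{L^{p}(\Rn)}\leq C\|f\|_{\Hs{s}}\qquad(f\in\Sw(\Rn))
\]
holds if $s>s_{*}(p)-\frac{n-1}{2}$, and fails if $s<s_{*}(p)-\frac{n-1}{2}$.
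\end{theorem}

The same is true for Stein's spherical means of order $\alpha\in\mathbb{C}$, with the threshold lowered by $\Real\alpha$; see Corollaries \ref{cor:means} and \ref{cor:sharp}. For the wave equation we prove the following.

\begin{theorem}\label{thm:wave}
Let $n\geq3$ and $2<p<\frac{2(n+1)}{n-1}$. The inequality
\begin{equation}\label{eq:wave}
\big\|\sup_{0\leq t\leq1}|\wave f|\big\|_{L^{p}(\Rn)}\leq C\|f\|_{\Hs{s}}\qquad(f\in\Sw(\Rn))
\end{equation}
holds if $s>s_{*}(p)$, and fails if $s<s_{*}(p)$.
\end{theorem}

By density, it follows that $\wave f\to f$ almost everywhere as $t\to0$ whenever $f\in\Hs{s}$ and $s>s_{*}(p)$.

Both theorems come from a decoupling inequality. For $R\geq1$, cover the $R^{-1}$-neighborhood of $\{(\xi,|\xi|):1\leq|\xi|\leq2\}$ in the standard way by boxes $\theta$ of dimensions $1\times R^{-1/2}\times\dots\times R^{-1/2}\times R^{-1}$. Put $\gamma:=p(s_{*}(p)+s(p))-1$.

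\begin{theorem}\label{thm:dec}
Let $n\geq3$, $2<p<\frac{2(n+1)}{n-1}$ and $\veps,C_{1}>0$. Let $X\subseteq\R^{n+1}$ lie in a ball of radius $R$ and have at most $C_{1}r^{n}$ points in every ball of radius $r\geq1$. If each $F_{\theta}$ has Fourier support in $\theta$, then
\[
\sum_{z\in X}\Big|\sum_{\theta}F_{\theta}(z)\Big|^{p}\leq CR^{\gamma+\veps}\sum_{\theta}\|F_{\theta}\|_{L^{p}(\R^{n+1})}^{p},
\]
where $C=C(n,p,\veps,C_{1})$. The exponent $\gamma$ cannot be lowered.
\end{theorem}

\subsection{Previous work}

The spherical maximal theorem is due to Stein \cite{Stein} for $n\geq3$ and to Bourgain \cite{B86} for $n=2$. The spaces $\Hs{s}$ were introduced by Smith \cite{Smith} and by Hassell, Portal and Rozendaal \cite{HPR}. Rozendaal \cite{Roz} connected them to $\ell^{p}$ decoupling. For the $p$ considered here, \cite{GLRS} shows that $s>1/p$ is sufficient for \eqref{eq:wave} and that $s\geq\max\{1/p-s(p),s(p)\}$ is necessary. The gap is recorded as an open problem in \cite[Remark 4.6]{GLRS}.

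With $W^{s,p}(\Rn)$ in place of $\Hs{s}$, the necessary condition is $s\geq\max\{1/p,2s(p)\}$; see \cite{LSSY}. Up to the endpoint, its sufficiency follows from the local smoothing conjecture. That conjecture was proved for $n=2$ in \cite{GWZ} and in a partial range for $n\geq3$ in \cite{BD,GHLW}, and a proof in all dimensions was recently announced in \cite{OpenAI}. Local smoothing does not settle the present problem, because $W^{s+s(p),p}(\Rn)$ is a proper subspace of $\Hs{s}$. We make no use of it.

Without the restriction to $X$, the sharp decoupling inequality is that of Bourgain and Demeter \cite{BD}. Weighted estimates related to Theorem \ref{thm:dec} include the fractal $L^{2}$ bounds in \cite{DZ,Harris}, and the weighted decoupling inequalities for paraboloids and spheres in \cite{DORZ,Kim,Schippa}.

\subsection{Discussion of the results}

Write $x=\frac12-\frac1p\in(0,\frac{1}{n+1})$. For $n\geq5$,
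\[
s_{*}(p)=\begin{cases}
\frac1p-s(p)&\text{if }x\leq\frac{1}{n(n-1)},\\[2pt]
\frac1p-\frac1{2n}&\text{if }\frac{1}{n(n-1)}\leq x\leq\frac{n-1}{2n(n+1)},\\[2pt]
\frac{n-1}{2(n+1)}&\text{if }x\geq\frac{n-1}{2n(n+1)}.
\end{cases}
\]
For $n=3,4$ the middle regime is absent, and the transition occurs at $x=2/(n+1)^{2}$. Thus the sufficient condition of \cite{GLRS} is not sharp for any $p$ in our range, and the necessary condition is sharp only in the first regime.

In the first regime $\gamma=0$, so a set of codimension one sees no decoupling loss beyond $R^{\veps}$. There Theorem \ref{thm:wave} also gives the sharp condition $s>1/p$ for $W^{s,p}(\Rn)$, by an argument independent of local smoothing.

We do not treat $n=2$, the endpoint $s=s_{*}(p)$, or variable coefficients.

\subsection{Ideas behind the proofs}

Theorem \ref{thm:dec} is proved by a broad--narrow induction \cite{BG}, in the form given to it by Du and Zhang \cite{DZ}. In the broad case, refined decoupling \cite{GIOW} reduces matters to counting incidences between $X$ and planks of dimensions $1\times R^{1/2}\times\dots\times R^{1/2}\times R$. The combination of refined decoupling with Furstenberg-type bounds goes back to Wang and Wu \cite{WW}; see \cite{GHLW} for the wave equation.

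The main new step is the incidence bound, Theorem \ref{thm:inc}. For $n\geq4$ the bound supplied by $L^{2}$ methods is too weak, and we use the planar Furstenberg theorem of Ren and Wang \cite{RW}. Slicing by planes is not available, since a plane contains at most two null directions. Instead we encode the configuration by entropy functions of several scale parameters, in the spirit of the branching functions in \cite{OS,CPZ}. We then apply the planar theorem infinitesimally, to one coordinate at a time. Other reductions of higher-dimensional incidence problems to the plane appear in \cite{Gan,CS}. At angular scales where the directions through a point have codimension less than one, this yields the gain we need. On the remaining scales we combine it with transversality inherited from a coarser angular scale.

The lower bounds adapt Bourgain's counterexample for the Schr\"odinger maximal function \cite{B16}; see also \cite{DKWZ}.

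\subsection{Organization}

Section \ref{sec:prelim} collects the tools. The incidence theorem is proved in Section \ref{sec:inc}, and the decoupling inequality in Section \ref{sec:dec}. Section \ref{sec:max} contains the maximal theorems, and Section \ref{sec:sharp} their sharpness.

\subsection{Notation and terminology}

Throughout, $d:=n-1\geq2$. A \emph{sphere} in $\R^{d}$ may be a hyperplane. A finite set $X\subseteq\Z^{d+2}$ is \emph{$\Gamma$-sparse}, for $\Gamma\geq1$, if it has at most $\Gamma r^{d+1}$ points in every ball of radius $r\geq1$. We write $A\lesssim B$ for $A\leq CB$, and $A\eqsim B$ if also $B\lesssim A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy spaces for Fourier integral operators}

We refer to \cite[Section 2]{GLRS} for the definition of $\Hs{s}$ and of $\Hp=\Hs{0}$. We need the following facts, for $2<p<\frac{2(n+1)}{n-1}$.

The Schwartz functions are dense in $\Hs{s}$. Multiplication by a test function and $\wave$ are bounded on $\Hs{s}$, and a Fourier multiplier with symbol in $S^{m}$ maps $\Hs{s+m}$ to $\Hs{s}$ (see \cite{HPR}). If $\widehat f$ is supported where $|\xi|\eqsim\lambda\geq1$, and $(\chi_{\nu})$ is a standard partition of unity into sectors of aperture $\lambda^{-1/2}$, then \cite[Proposition 4.1]{Roz} gives
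\begin{equation}\label{eq:norm}
\|f\|_{\Hs{s}}\eqsim\lambda^{s+s(p)}\Big(\sum_{\nu}\|\chi_{\nu}(D)f\|_{p}^{p}\Big)^{1/p}.
\end{equation}
Finally, for $a\in S^{m}$ and $s>m+1/p$, \cite[Theorem 3.2]{GLRS} gives
\begin{equation}\label{eq:old}
\big\|\sup_{1\leq t\leq2}|e^{\pm it\sqrt{-\Delta}}a(tD)f|\big\|_{p}\lesssim\|f\|_{\Hs{s}}.
\end{equation}

\subsection{Planks and decoupling}

We use the space-time coordinates
\begin{equation}\label{eq:coord}
z=(v,y,w):=(t+x_{n},\,2(x_{1},\dots,x_{d}),\,t-x_{n})\in\R\times\R^{d}\times\R.
\end{equation}
For $\eta\in\R^{d}$ and $N\geq1$, put $V_{\eta}(z):=v+y\cdot\eta+w|\eta|^{2}$ and
\[
S_{\eta}z:=(V_{\eta}(z),\,y+2w\eta,\,w),\qquad \Lambda_{\eta,N}:=\mathrm{diag}(1,N^{-1},\dots,N^{-1},N^{-2})\,S_{\eta}.
\]
If $\xi=\varsigma(2\eta,1-|\eta|^{2})$ with $\varsigma>0$, then $x\cdot\xi+t|\xi|=\varsigma V_{\eta}(z)$. One has $S_{\eta}S_{\eta'}=S_{\eta+\eta'}$, and Lorentz rescaling is the identity
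\begin{equation}\label{eq:lorentz}
\Lambda_{\theta,N}=\Lambda_{K(\theta-\tau),N/K}\,\Lambda_{\tau,K}.
\end{equation}

Let $\Ga_{N}:=N^{-1}\Z^{d}\cap[0,1)^{d}$. A \emph{plank of scale $N$ and direction $\theta\in\Ga_{N}$} is the preimage of a unit lattice cube under $\Lambda_{\theta,N}$. It has volume $N^{d+2}$, and its long side is parallel to $e_{\theta}$, where $e_{\eta}:=(|\eta|^{2},-2\eta,1)$. The dual frequency box is
\[
P_{\theta,N}:=\Lambda_{\theta,N}^{T}\big([C_{0}^{-1},C_{0}]\times[-C_{0},C_{0}]^{d+1}\big).
\]
Implicit constants may depend on $C_{0}$, which we enlarge when needed. Set
\[
q_{0}:=\frac{2(d+2)}{d},\qquad q_{1}:=\frac{2(d+1)}{d-1}.
\]
The decoupling theorem for the cone \cite{BD} says that, if $F_{\theta}$ has Fourier support in $P_{\theta,N}$, then for $q=q_{0}$ and all $\veps>0$,
\begin{equation}\label{eq:BD}
\Big\|\sum_{\theta\in\Ga_{N}}F_{\theta}\Big\|_{q}\lesssim_{\veps}N^{\veps}\Big(\sum_{\theta\in\Ga_{N}}\|F_{\theta}\|_{q}^{2}\Big)^{1/2}.
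\end{equation}
We also need its standard lower-dimensional version (cf.~\cite{Harris}).

\begin{lemma}\label{lem:narrow}
If all $\theta$ with $F_{\theta}\neq0$ lie within $O(1/N)$ of one sphere, then \eqref{eq:BD} holds with $q=q_{1}$.
\end{lemma}

\begin{proof}
If the radius $r$ of the sphere is at most $1/N$, there are $O(1)$ terms. If $1/N<r<1$, then \eqref{eq:lorentz} replaces $N$ by $rN$ and $r$ by $1$. So let $r\geq1$. The frequency cone is the zero set of $\mathcal{Q}(\xi)=|\xi_{y}|^{2}-\xi_{v}\xi_{w}$. Its generators over the sphere lie in the hyperplane $\Pi$ that is $\mathcal{Q}$-orthogonal to a vector $\mathbf{n}$ with $\mathcal{Q}(\mathbf{n})=1$ and $|\mathbf{n}|\lesssim1$.

Write $\xi\in P_{\theta,N}$ as $\xi'+c\mathbf{n}$ with $\xi'\in\Pi$. Then $c=O(1/N)$ and $\mathcal{Q}(\xi')=\mathcal{Q}(\xi)-c^{2}=O(N^{-2})$. So projection along $\mathbf{n}$ maps our boxes into boundedly overlapping boxes of the same kind for the light cone of $\Pi$. Apply \cite{BD} on each hyperplane $\{z\cdot\mathbf{n}=\mathrm{const}\}$ and use Minkowski's inequality.
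\end{proof}

\subsection{Two geometric estimates}

A family of $\Delta$-squares is a \emph{$(\Delta,b,C)$-set} if every ball of radius $r\in[\Delta,1]$ meets at most a fraction $Cr^{b}$ of its members. For $\Delta$-tubes one uses the same definition in the slope--intercept plane. The next result is \cite[Theorem 4.1]{RW}, after point--line duality and dyadic pigeonholing.

\begin{theorem}[Ren--Wang]\label{thm:RW}
Let $b\in(0,1]$, $\lambda\in(0,2]$ and $\veps>0$. There is an $\veps'>0$ such that the following holds for small $\Delta$. Let $\mathcal{T}$ be a $(\Delta,\lambda,\Delta^{-\veps'})$-set of $\Delta$-tubes in a fixed bounded region of $\R^{2}$. For $T\in\mathcal{T}$, let $\mathcal{P}(T)$ be a $(\Delta,b,\Delta^{-\veps'})$-set of at least $M$ dyadic $\Delta$-squares meeting $T$. Then
\[
\#\bigcup_{T\in\mathcal{T}}\mathcal{P}(T)\geq M\Delta^{-\min\{\lambda,\frac{\lambda+b}{2},1\}+\veps}.
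\]
\end{theorem}

The second estimate concerns the slabs on which $V_{\eta}$ is nearly constant. It is a variant of Falconer's exceptional set bound \cite{Falconer}, proved by the high--low method of \cite{GSW}.

\begin{lemma}\label{lem:slab}
Let $L\geq2$. Let $(Z,\Theta)$ be a finitely valued random pair, with $Z$ in a cube of side $L$ in $\R^{d+2}$ and $\Theta\in[0,1]^{d}$. Let $Z'$ be an independent copy of $Z$. For $r\geq1$, put
\begin{gather*}
\mathcal{D}(r):=r^{-d-2}\sup_{z}\PP(|Z-z|\leq r),\qquad f(r):=\sup_{z,\eta}\PP(|\Theta-\eta|\leq r/L\mid Z=z),\\
J(r):=r^{-1}L^{-d-1}\,\PP(|V_{\Theta}(Z-Z')|\leq r).
\end{gather*}
For each $\veps>0$ there is an $r\in[1,L]$ with $J(1)\lesssim_{\veps}L^{\veps}\min\{\mathcal{D}(r)f(r),\,r^{-1}L^{-d-1}\}$.
\end{lemma}

\begin{proof}
We claim that, for $M\geq1$ and $1\leq r\leq L$,
\begin{equation}\label{eq:highlow}
J(r)\lesssim M^{d}\mathcal{D}(r)f(r)+\sup_{r'\geq Mr}J(r').
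\end{equation}
Take $M=L^{\veps/d}$ and iterate, starting from $r=1$. After $O_{\veps}(1)$ steps we reach an $r$ with $J(1)\lesssim_{\veps}J(r)$, and either the first term in \eqref{eq:highlow} dominates or $r\geq L$. Since $J(r)\leq r^{-1}L^{-d-1}$ and $\mathcal{D}(L)f(L)\gtrsim L^{-d-2}$, the lemma follows.

By scaling, it suffices to prove \eqref{eq:highlow} for $r=1$. Add independent uniform vectors in the unit cube to $Z$ and $Z'$, and one in $[0,1/L]^{d}$ to $\Theta$. This changes $V_{\Theta}(Z-Z')$ by $O(1)$. Now $Z$ has a density $P\lesssim\mathcal{D}(1)$, and $(Z,\Theta)$ has a density $P_{\eta}(z)\lesssim f(1)L^{d}P(z)$. With $\chi$ a Gaussian and $n_{\eta}:=(1,\eta,|\eta|^{2})$,
\[
L^{d+1}J(1)\lesssim\mathcal{E}:=\mathbb{E}\chi(V_{\Theta}(Z-Z'))=\frac1{2\pi}\iint\widehat\chi(k)\widehat{P_{\eta}}(kn_{\eta})\overline{\widehat P(kn_{\eta})}\,\ud k\,\ud\eta.
\]
A smooth cutoff to $|k|\lesssim1/M$ replaces $\chi(x)$ by a function that is $O(M^{-1}(1+|x|/M)^{-3})$. So these frequencies contribute $O(L^{d+1}\sup_{r'\geq M}J(r'))$.

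To the rest we apply the Cauchy--Schwarz inequality. Since $\chi\geq0$,
\[
\iint\widehat\chi(k)|\widehat{P_{\eta}}(kn_{\eta})|^{2}\,\ud k\,\ud\eta\lesssim f(1)L^{d}\mathcal{E}.
\]
Next use $(k,k\eta)$ as new variables, and then Cauchy--Schwarz in $w$ and Plancherel in $(v,y)$:
\[
\iint_{|k|\gtrsim1/M}|\widehat P(kn_{\eta})|^{2}\,\ud k\,\ud\eta\lesssim M^{d}L\|P\|_{2}^{2}\lesssim M^{d}L\mathcal{D}(1).
\]
So the high frequencies contribute $O((M^{d}L^{d+1}\mathcal{D}(1)f(1)\mathcal{E})^{1/2})$, and \eqref{eq:highlow} follows.
\end{proof}

\section{Incidences with light planks}\label{sec:inc}

For $\rho>0$, set
\[
c(\rho):=\begin{cases}
\max\{0,\ d\rho-2\}&\text{if }d=2,3,\\
\max\{0,\ (d-2)\rho-1,\ (d-1)\rho-\tfrac43,\ d\rho-2\}&\text{if }d\geq4.
\end{cases}
\]

\begin{theorem}\label{thm:inc}
For $\rho,\veps>0$ there is an $\veps_{1}>0$ such that, for every $\veps_{2}>0$, the following holds for all large $N$. Let $X$ be $\Gamma$-sparse, let $\TT$ be a finite set of planks of scale $N$, and let $\mu\geq1$. Suppose that each $z\in X$ comes with a set $\Omega_{z}\subseteq\Ga_{N}$, with $\mu\leq\#\Omega_{z}\leq2\mu$, such that:
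\begin{enumerate}
\item for $\theta\in\Omega_{z}$, the plank of direction $\theta$ that contains $z$ belongs to $\TT$;
\item at most $N^{-\veps_{2}}\#\Omega_{z}$ elements of $\Omega_{z}$ lie within $N^{-\veps_{1}}$ of any one sphere.
\end{enumerate}
Then
\[
\mu^{1+\rho}\,\#X\leq\Gamma N^{d+2+c(\rho)+\veps}\,\#\TT.
\]
\end{theorem}

Fix $\rho$, and define the increasing affine function $\delta(h):=2+c(\rho)-\rho(d-h)$. If $d=2$, then $\delta(h)\geq h$ on $[0,2]$. If $d\geq3$, then
\begin{equation}\label{eq:delta}
\delta(0)\geq0,\quad\delta(1)\geq\tfrac23,\quad\delta(2)\geq1,\quad\delta(d-\tfrac32)\geq1,\quad\delta(d)\geq2.
\end{equation}

\subsection{Entropy}\label{subsec:entropy}

In this section $N$ runs through a sequence tending to infinity, which we thin out when convenient. A \emph{variable} is a sequence of random variables with at most $N^{O(1)}$ values. Its entropy $H(W)$ is the limit of the Shannon entropy divided by $\log N$. Conditional entropy and mutual information $I$ are defined from $H$, and obey the usual inequalities. We say that $W$ \emph{determines} $W'$ if each value of $W$ is compatible with $N^{o(1)}$ values of $W'$. Two variables are \emph{equivalent} if each determines the other.

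Write $[x]_{\zeta}:=N^{\zeta}\lfloor N^{-\zeta}x\rfloor$, coordinatewise. All entropies below are Lipschitz in their scale parameters, so one subsequence serves for all parameters.

A variable $W$ is \emph{uniform} if each of its values has probability $N^{-H(W)+o(1)}$. Counting values gives the following.

\smallskip
\noindent(U) \emph{Let $W'$ and $(W,W')$ be uniform, and condition on an event of probability at least $N^{-\veps-o(1)}$. Then $H(W')$ and $H(W\mid W')$ do not increase, and they decrease by at most $\veps$.}
\smallskip

Given variables $W_{1},\dots,W_{m}$, pigeonholing yields an event $E$ of probability at least $(\log N)^{-C}$, and numbers $p_{i}$, such that all values taken by $W_{i}$ on $E$ have probability in $[p_{i},2p_{i}]$. Repeatedly delete from $E$ any fiber of a $W_{i}$ whose remaining probability is less than $p_{i}\PP(E)/2m$. At least half of $E$ survives, and each surviving value keeps a fraction $\gtrsim(\log N)^{-C}$ of its probability. Letting $m\to\infty$ slowly, we can make countably many variables uniform by conditioning on an event of probability $N^{-o(1)}$.

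We shall always assume that this has been done for the variables we introduce, and for their finite tuples, on a countable dense set of parameters that includes the ones under discussion. By (U), doing so again later changes no entropy that was already defined. Note that conditioning on a single value of a variable $W$ then turns entropies into conditional entropies given $W$.

A \emph{configuration} is a pair of variables $Z=(v,y,w)\in\R^{d+2}$ and $\Theta\in[0,1]^{d}$. It is \emph{broad} if there are $r_{N}=N^{-o(1)}$ such that $\PP(\dist(\Theta,S)\leq r_{N}\mid Z)\leq\frac12$ for all spheres $S$ and all values of $Z$. Broadness will be used only once, before any further conditioning. Put
\[
Z_{\zeta}:=[Z]_{\zeta},\qquad\Theta_{j}:=[\Theta]_{-j},\qquad\Sigma(j):=H(\Theta_{j}\mid Z),\qquad h:=d-\Sigma'\in[0,d].
\]
Thus $h(j)$ is the codimension, at angular scale $N^{-j}$, of the set of directions through a point.

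For $0\leq\nu\leq\w\leq\ell$, let $j=\max\{\w-\nu,\ell-\w\}$ and $(v',y',w')=S_{\Theta_{j}}Z$, and define
\[
\sB(\nu,\w,\ell):=(\Theta_{j},[v']_{\nu},[y']_{\w},[w']_{\ell}).
\]
For $|\eta|\leq N^{-j}$, the map $S_{\eta}$ distorts a coordinate box with sides $N^{\nu},N^{\w},N^{\ell}$ by a bounded factor. So $\sB(\nu,\w,\ell)$ records a box around $Z$, together with $\Theta$ to the accuracy needed to orient that box. Our claims that one variable determines another follow from this remark. Define
\begin{align*}
\psi(j)&:=\min_{\nu\geq0}\big\{(d+1)\nu+(d+2)j-H(Z\mid\sB(\nu,\nu+j,\nu+2j))\big\},\\
\ph(\nu,\w,\ell)&:=\nu+d\w+\ell+I(Z_{\nu};\sB(\nu,\w,\ell))-H(Z)-\psi(0),
\end{align*}
and $\ph(\zeta):=\ph(\zeta,\zeta,\zeta)$. Roughly, $N^{-\ph}$ is the density of the configuration in the box. The function $\psi$ is Lipschitz, and
\begin{equation}\label{eq:psiphi}
\ph(\zeta)\geq\zeta,\qquad\psi(j)-\psi(0)\geq\min_{\nu\geq0}\{\ph(\nu,\nu+j,\nu+2j)-\nu\}.
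\end{equation}
Our aim is to show that $\psi$ grows, on average, at rate at least $2-\delta(h)$.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $\nu\leq\zeta\leq\w$ and $\w-\nu\leq\ell-\w$, then
\[
\ph(\nu,\w,\ell)\geq\ph(\zeta,\w,\ell)+\ph(\nu,\zeta,\zeta)-\ph(\zeta).
\]
In particular,
\begin{equation}\label{eq:slabtube}
\ph(\nu,\w,\ell)\geq\ph(\nu,\w,\w)+(\ell-\w)-H(Z_{\w}\mid\sB(\w,\w,\ell))\geq\ph(\nu,\w,\w).
\end{equation}
\textup{(b)} For $\nu\leq\w$ there is a $\zeta\in[\nu,\w]$ such that
\[
\ph(\nu,\w,\w)\geq\max\{\ph(\zeta)+\Sigma(\w-\zeta),\ \ph(\w)-(\w-\zeta)\}.
\]
\end{lemma}

\begin{proof}
(a) The variable $\sB=\sB(\nu,\w,\ell)$ determines $\sB'=\sB(\zeta,\w,\ell)$. The pair $(\sB,Z_{\zeta})$ determines $\sS=\sB(\nu,\zeta,\zeta)$, which determines $Z_{\zeta}$. Hence
\[
I(Z_{\nu};\sB)=I(Z_{\zeta};\sB)+I(Z_{\nu};\sB\mid Z_{\zeta})\geq I(Z_{\zeta};\sB')+I(Z_{\nu};\sS)-H(Z_{\zeta}).
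\]
This is the first claim, and \eqref{eq:slabtube} is the case $\zeta=\w$.

(b) We may assume that $\nu<\w$. Condition on a value of $Z_{\w}$, divide lengths by $N^{\nu}$, and apply Lemma \ref{lem:slab} with $L=N^{\w-\nu}$ and $r=N^{\zeta-\nu}$. Let $c_{*}=(d+2)\nu+H(Z_{\w})-H(Z)-\psi(0)$. By uniformity, up to factors $N^{o(1)}$,
\[
\mathcal{D}(r)=N^{c_{*}-\ph(\zeta)},\qquad f(r)=N^{-\Sigma(\w-\zeta)},\qquad r^{-1}L^{-d-1}=N^{c_{*}-\ph(\w)+\w-\zeta}.
\]
The slab $\sS=\sB(\nu,\w,\w)$ contains $N^{H(Z_{\nu}\mid\sS)+o(1)}$ values of $Z_{\nu}$, each of probability $N^{-H(Z_{\nu}\mid Z_{\w})+o(1)}$. So $J(1)\geq N^{c_{*}-\ph(\nu,\w,\w)-o(1)}$. Now let $N\to\infty$ and then $\veps\to0$.
\end{proof}

\subsection{Points and lines}

This subsection does not involve the cone. Let $U$, $(y,w)\in\R^{D}\times\R$ and $\xi\in\R^{D}$ be variables, where $(y,w)$ is a function of $U$ and $|\xi|\lesssim1$. We think of the line through $(y,w)$ with direction $(\xi,1)$. Fix $\ell$. For $\bw=(\w_{0},\dots,\w_{D})$ with $\w_{0}\leq\w_{i}\leq\ell$, define a cell and a tube by
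\begin{align*}
\sC_{\bw}&:=\big([w]_{\w_{0}},([y_{i}]_{\w_{i}})_{i=1}^{D}\big),\\
\sT_{\bw}&:=\big([w]_{\ell},([\xi_{i}]_{\w_{i}-\ell},[y_{i}-(w-[w]_{\ell})\xi_{i}]_{\w_{i}})_{i=1}^{D}\big).
\end{align*}
Set
\[
G(\bw):=I(\sC_{\bw};\sT_{\bw})=H(\sC_{\bw})-H([w]_{\w_{0}}\mid\sT_{\bw}),\qquad E(\bw):=H\big(([\xi_{i}]_{\w_{i}-\ell})_{i=1}^{D}\mid U\big).
\]
A scalar $\w$ stands for $(\w,\dots,\w)$, and $\mathbf{e}_{i}$ is the unit vector in the $\w_{i}$ direction. The codimension of the directions through a point is $k(\w):=D+\frac{\ud}{\ud\w}E(\w)$.

\begin{lemma}\label{lem:lines}
Let $\w'<\w''<\ell$ and $b\in(0,1]$. Suppose that $H([w]_{\ell-\sigma}\mid\sT_{\w'})\geq b\sigma$ for all small $\sigma>0$. For every $\veps>0$ there are an $\br\in\{0\}\times(0,\veps)^{D}$ and bounded measurable functions $u_{i}\leq1$ and $0\leq k_{i}\leq1$ on $[\w',\w'']$, for $1\leq i\leq D$, such that:
\begin{enumerate}
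\item $D(\w''-\w')-G(\w')+G(\w'')\leq\int\sum_{i}u_{i}+\veps$, and $\int|k-\sum_{i}k_{i}|\leq\veps$;
\item $u_{i}(\w)\leq1+(\partial_{i}H(\sC))(\w+\br)$ almost everywhere;
\item $k_{i}\geq\min\{1,u_{i}+b\}$ almost everywhere on $\{u_{i}>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost all $\br$, the functions $G$, $E$, $H(\sC)$ and $H(\sT)$ are differentiable at almost every point of the line $\w\mapsto\w+\br$. For such an $\br$ put
\[
u_{i}(\w):=1+\partial_{i}G(\w+\br),\qquad k_{i}(\w):=1+\partial_{i}E(\w+\br).
\]
The quantity $H([w]_{\w_{0}}\mid\sT_{\bw})$ increases with $\w_{i}$, which gives (2) and $u_{i}\leq1$. Since $\partial_{0}G\leq0$ and $G$ is Lipschitz, the first part of (1) holds if $\br$ is small.

For the second part, fix $i$ and the entries of $\br$ other than the $i$th. Let $E^{*}(\w,\tilde\w)$ be $E$ with $\tilde\w$ in the $i$th slot and $\w+r_{j}$ in the others. By submodularity of entropy, each partial derivative of $E^{*}$ is monotone in the other variable. Monotone convergence and continuity of translation in $L^{1}$ show that $\frac{\ud}{\ud\w}E^{*}(\w,\w+r)$ converges in $L^{1}$ as $r\downarrow0$ through a set of full measure. The limit must be the distributional limit $\frac{\ud}{\ud\w}E^{*}(\w,\w)$. Starting from $\br=0$ and choosing $r_{1},\dots,r_{D}$ in turn, each small and generic, we obtain (1).

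To prove (3), let $\bw=\w+\br$ be a point of differentiability. We may assume that $k_{i}<1$ there. Let $\lambda:=-\partial_{i}H(\sT_{\bw})\in[0,2]$. For small $\sigma$, write $\sT=\sT_{\bw}$ and $W=\sT_{\bw+\sigma\mathbf{e}_{i}}$. Condition on a value of $W$, and rescale the corresponding $N^{\ell}\times N^{\w_{i}+\sigma}$ parallelogram in the $(w,y_{i})$-plane to unit size. With $\Delta=N^{-\sigma}$, the variable $\sT$ becomes a $\Delta$-tube, and the point gives a $\Delta$-square $\sP$ meeting that tube. As $(U,W)$ determines $\sP$,
\[
H(\sT\mid\sP,W)\geq E(\bw)-E(\bw+\sigma\mathbf{e}_{i})=(1-k_{i})\sigma+o(\sigma).
\]
In particular $\lambda>0$. By differentiability and uniformity, the tubes form a $(\Delta,\lambda,N^{o(\sigma)})$-set. Since $\sT_{\w'}$ determines $\sT$, the hypothesis shows that the squares on each tube form a $(\Delta,b,N^{o(\sigma)})$-set. There are $N^{H(\sP\mid\sT)+o(1)}$ such squares. Theorem \ref{thm:RW} bounds $H(\sP\mid W)-H(\sP\mid\sT)=I(\sP;\sT\mid W)$ from below. So any limit point $g$ of $\sigma^{-1}I(\sP;\sT\mid W)$, as $\sigma\downarrow0$, satisfies
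\[
\min\{\lambda,\tfrac{\lambda+b}{2},1\}\leq g\leq\lambda-(1-k_{i}).
\]
Hence either $g\geq1$, or $2g\geq\lambda+b\geq g+1-k_{i}+b$. Finally, $(\sC_{\bw},W)$ determines $\sP$, so
\[
G(\bw)-G(\bw+\sigma\mathbf{e}_{i})\geq I(\sC_{\bw};\sT)-I(\sC_{\bw};W)=I(\sC_{\bw};\sT\mid W)\geq I(\sP;\sT\mid W).
\]
Thus $1-u_{i}\geq g\geq\min\{1,1-k_{i}+b\}$, which is (3).
\end{proof}

\subsection{Scales with many directions}

We return to a configuration $(Z,\Theta)$.

\begin{proposition}\label{prop:many}
Let $h_{0},j_{1}>0$, and suppose that $\Sigma(j)\geq(d-h_{0})j$ for $0\leq j\leq j_{1}$. Let $\delta_{0}\geq2-d+h_{0}$. Suppose that either $\delta_{0}>h_{0}$, or $h_{0}<1$ and $\delta_{0}>h_{0}/2$. Then, for $0\leq j\leq j_{1}$,
\[
\psi(j)-\psi(0)\geq2j-\Delta(j),\qquad\text{where }\ \Delta(j):=\delta_{0}j+d\,|\{h>h_{0}\}\cap[0,j]|.
\]
\end{proposition}

\begin{proof}
On the region $0\leq\nu\leq\w$, $\w-\nu\leq\ell-\w\leq j_{1}$, consider
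\[
\Psi(\nu,\w,\ell):=\ph(\nu,\w,\ell)-\ell+\Delta(\ell-\w).
\]
By \eqref{eq:psiphi}, it suffices to show that $\Psi\geq0$. Suppose not. As $\Psi\to\infty$ at infinity, we can pick a minimizer $(\nu,\w,\ell)$ with $\nu$ as large as possible. Then $j:=\ell-\w>0$, by \eqref{eq:psiphi}.

\emph{Step 1: one has $\w-\nu<j$.} Suppose that $\w-\nu=j$, and let $\zeta$ minimize $\ph(\zeta)-(d-h_{0})\zeta$ on $[\nu,\w]$. If $\zeta=\nu$, then \eqref{eq:slabtube} and Lemma \ref{lem:basic}(b) give
\[
\ph(\nu,\w,\ell)\geq\ph(\nu)+(d-h_{0})j\geq\nu+(2-\delta_{0})j=\ell-\delta_{0}j,
\]
so that $\Psi\geq0$. If $\zeta>\nu$, then Lemma \ref{lem:basic}(b) gives $\ph(\nu,\zeta,\zeta)\geq\ph(\zeta)$. By Lemma \ref{lem:basic}(a), $(\zeta,\w,\ell)$ is then also a minimizer. Both cases are contradictory.

\emph{Step 2: lowering $\ell$.} By Step 1, we may lower $\ell$ or raise $\w$ slightly without leaving the region. Write $\sB=\sB(\nu,\w,\ell)$. Since $(\sB,[w]_{\ell-\sigma})$ determines $\sB(\nu,\w,\ell-\sigma)$,
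\[
\ph(\nu,\w,\ell)-\ph(\nu,\w,\ell-\sigma)\geq\sigma-H([w]_{\ell-\sigma}\mid\sB).
\]
Minimality therefore gives $H([w]_{\ell-\sigma}\mid\sB)\geq\Delta(j)-\Delta(j-\sigma)\geq\delta_{0}\sigma$ for small $\sigma$. In particular, $\delta_{0}\leq1$.

\emph{Step 3: raising $\w$.} Take $x>0$ with $\w+x-\nu\leq j-x$, and condition on a value of $W=\sB(\nu,\w+x,\ell)$. Use the notation of Lemma \ref{lem:lines} with $D=d$, $U=Z$, the point $(y,w)$ and $\xi=-2\Theta$. Given $W$, the variable $\sB(\nu,\zeta,\ell)$ is equivalent to $\sT_{\zeta}$ for $\w\leq\zeta\leq\w+x$. Indeed, refining $\Theta_{j-x}$ changes $V_{\Theta}$ on the box $W$ by a constant plus $O(N^{\nu})$. Also $k(\zeta)=h(\ell-\zeta)$ and $G(\w+x)=0$. As $Z_{\nu}$ determines $\sC_{\w}$,
\[
\ph(\nu,\w+x,\ell)-\ph(\nu,\w,\ell)=dx-I(Z_{\nu};\sB\mid W)\leq dx-G(\w)+G(\w+x).
\]
By Step 2, Lemma \ref{lem:lines} applies with $b=\delta_{0}$. Its part (3) gives $\sum u_{i}\leq\Phi(\sum k_{i})$, where $\Phi(k):=\max\{k-\delta_{0},0\}$ for $k<1$ and $\Phi(k):=k$ for $k\geq1$. The function $\Phi$ is non-decreasing and upper semicontinuous, and $\Phi(h_{0})<\delta_{0}$. Letting $\veps\to0$ in the lemma, we find
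\[
\ph(\nu,\w+x,\ell)-\ph(\nu,\w,\ell)\leq\int_{j-x}^{j}\Phi(h)<\Delta(j)-\Delta(j-x).
\]
This contradicts minimality.
\end{proof}

\subsection{Broad configurations}

Let $d\geq3$, and write $h^{+}:=\max\{h,1\}$. We first bound the number of cells in a tube.

\begin{proposition}\label{prop:tube}
Let $(Z,\Theta)$ be broad, let $0\leq\w\leq\ell$, and let $0\leq j\leq L:=\ell-\w$. Then
\[
H(Z_{\w}\mid\sB(\w,\w,\ell))\leq\tfrac13(\ph(\w)-\w)+j+\tfrac13\int_{j}^{L}(1+h^{+}).
\]
\end{proposition}

\begin{proof}
By continuity, we may assume that $\w$ and $\ell$ are rational and that $0<j<L$. The left-hand side equals $\int_{\w}^{\ell}b$, where
\[
b(\zeta):=-\partial_{\zeta}H([w]_{\zeta}\mid\sB(\w,\w,\ell))\in[0,1].
\]

\emph{Step 1: transversal directions.} Let $\Theta^{0},\dots,\Theta^{d+1}$ be copies of $\Theta$ that are conditionally independent given $Z$. If $e_{\eta}$, with $\eta\in[0,1]^{d}$, lies within $cr^{3}$ of a given proper subspace, then $\eta$ lies within $r$ of a corresponding sphere; here $c>0$ is a small constant. So, by broadness,
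\[
|\det(e_{\Theta^{0}},\dots,e_{\Theta^{d+1}})|\geq N^{-o(1)}
\]
with probability at least $2^{-d-1}$. Fix $\veps>0$. Condition on this event and on popular values of $\Theta^{0}_{\veps},\dots,\Theta^{d+1}_{\veps}$. The resulting event has probability at least $N^{-O(\veps)}$.

From now on entropies refer to the conditioned law. We write $\sB^{i}$ for the boxes formed with $\Theta^{i}$, and $b_{i}$ for the corresponding version of $b$. By (U), $b_{i}\leq b$ and $\int(b-b_{i})=O(\veps)$. Likewise, the function $h$ for $\Theta^{0}$ has changed by $O(\veps)$ in $L^{1}$, and each $H(Z_{\zeta})$ has changed by $O(\veps)$.

\emph{Step 2: choice of the length.} If $b_{0}\leq\frac23$ almost everywhere on $[\w+j,\ell]$, then the claim holds up to $O(\veps)$, because $1+h^{+}\geq2$. Otherwise, choose a Lebesgue point $\ell'\in(\w+j,\ell)$ of $b_{0}$ with $b_{0}(\ell')>\frac23$, within $\veps$ of the supremum of such points. Then
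\begin{equation}\label{eq:top}
\int_{\ell'}^{\ell}b\leq\tfrac23(\ell-\ell')+O(\veps).
\end{equation}
Since $([w]_{\ell'},\sB^{0}(\w,\w,\ell))$ determines $\sB^{0}(\w,\w,\ell')$, we have
\begin{equation}\label{eq:fiber}
H([w]_{\zeta}\mid\sB^{0}(\w,\w,\ell'))\geq\int_{\zeta}^{\ell'}b_{0}\qquad(\w\leq\zeta\leq\ell').
\end{equation}

\emph{Step 3: adapted coordinates.} Take one realization $\eta^{0},\dots,\eta^{d+1}$ of the directions. Use linear coordinates $(\tilde y,\tilde w)\in\R^{d+1}\times\R$ in which $e_{\eta^{0}}$ is the $\tilde w$-axis and $e_{\eta^{i}}$ is the $\tilde y_{i}$-axis. This distorts lengths by $N^{o(1)}$. The vector $e_{\Theta^{0}}$ is a multiple of $(\xi,1)$, where $|\xi|\leq N^{-\veps+o(1)}$, and $\xi$ is a bi-Lipschitz function of $\Theta^{0}$ with constants $N^{o(1)}$.

We apply Lemma \ref{lem:lines} in these coordinates, with $D=d+1$, $U=Z$, length $\ell'$, and the interval $[\w,\w'']$, where $\w'':=\ell'-j$. Here $\sC_{\zeta}$ is equivalent to $Z_{\zeta}$ and $\sT_{\zeta}$ to $\sB^{0}(\zeta,\zeta,\ell')$, while $k(\zeta)=1+h(\ell'-\zeta)$. By \eqref{eq:fiber}, the hypothesis holds with the constant $\frac23$. We take the offset $\br$ smaller than $\veps/2$, and so small that translation by each $r_{i}$ moves $b$ by at most $\veps$ in $L^{1}$.

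Let $\bw=\zeta+\br$, and let $\sigma>0$ be small. The variable $W=([w]_{\w_{i}+\sigma},\sB^{i}(\w,\w,\ell))$ confines $Z$ to a tube of radius $N^{\w}$ and length $N^{\w_{i}+\sigma}$, at angle at most $N^{-\veps+o(1)}$ to the $\tilde y_{i}$-axis. So $W$ determines $\sC_{\bw+\sigma\mathbf{e}_{i}}$, and $(W,\sC_{\bw})$ determines $[w]_{\w_{i}}$. Therefore
\[
H(\sC_{\bw}\mid\sC_{\bw+\sigma\mathbf{e}_{i}})\geq H([w]_{\w_{i}}\mid W)=\int_{\w_{i}}^{\w_{i}+\sigma}b_{i},
\]
and part (2) of the lemma gives
\begin{equation}\label{eq:trans}
u_{i}(\zeta)\leq1-b_{i}(\zeta+r_{i})\qquad(1\leq i\leq d+1).
\end{equation}

\emph{Step 4: summation.} At a given point, order the indices so that $u_{1}\geq u_{2}\geq\cdots$. We claim that
\begin{equation}\label{eq:rest}
\sum_{i\geq3}u_{i}\leq\max\Big\{2,\sum_{i}k_{i}\Big\}-2.
\end{equation}
This is clear if $u_{3}\leq0$. Let $u_{3}>0$. By part (3) of the lemma, $k_{i}\geq u_{i}$ for all $i$. If $u_{2}\geq\frac13$, then $k_{1}=k_{2}=1$. If $u_{2}<\frac13$, then $k_{1},k_{2}\geq\frac23$ and $k_{3}\geq u_{3}+\frac23$. In both cases \eqref{eq:rest} follows.

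Bounding the two largest $u_{i}$ by \eqref{eq:trans} and the others by \eqref{eq:rest}, we obtain
\[
(d+1)(\w''-\w)-G(\w)+G(\w'')\leq\int_{j}^{\ell'-\w}(1+h^{+})-2\int_{\w}^{\w''}b+O(\veps).
\]
Now $G(\zeta)=H(Z_{\zeta})-H(Z_{\zeta}\mid\sB^{0}(\zeta,\zeta,\ell'))$. Moreover, $(d+1)\zeta+H(Z_{\zeta})$ equals $\ph(\zeta)-\zeta$ up to a constant and an error $O(\veps)$. By \eqref{eq:fiber}, and since $\ph(\w'')\geq\w''$, the left-hand side is at least
\[
-(\ph(\w)-\w)+\int_{\w}^{\ell'}b-j-O(\veps).
\]
As $\int_{\w''}^{\ell'}b\leq j$, we conclude that
\[
3\int_{\w}^{\ell'}b\leq\ph(\w)-\w+3j+\int_{j}^{\ell'-\w}(1+h^{+})+O(\veps).
\]
Combine this with \eqref{eq:top} and let $\veps\to0$.
\end{proof}

\begin{corollary}\label{cor:broad}
If $d\geq3$ and $(Z,\Theta)$ is broad, then $\psi(L)-\psi(0)\geq\int_{0}^{L}(2-\delta(h^{+}))$ for all $L>0$.
\end{corollary}

\begin{proof}
Let $(\nu,\w,\ell)=(\nu,\nu+L,\nu+2L)$. Average the two bounds in Lemma \ref{lem:basic}(b) with weights $\frac23$ and $\frac13$, and use $\ph(\zeta)\geq\zeta$. This gives a $j\in[0,L]$ with
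\[
\ph(\nu,\w,\w)\geq\w+\tfrac13(\ph(\w)-\w)-j+\tfrac23\Sigma(j).
\]
If $\Sigma(j)>\frac32j$, the inequality remains true with $j=0$. So we may assume that $\Sigma(j)\leq\frac32j$. Insert this bound in \eqref{eq:slabtube}, and estimate $H(Z_{\w}\mid\sB(\w,\w,\ell))$ either by $L$ or by Proposition \ref{prop:tube}. The result is
\[
\ph(\nu,\w,\ell)\geq\ell-\big(2j-\tfrac23\Sigma(j)\big)-\min\Big\{L-j,\ \tfrac13\int_{j}^{L}(1+h^{+})\Big\}.
\]
By \eqref{eq:delta}, $2-\frac23x\leq\delta(d-x)$ on $[0,\frac32]$, and $\min\{1,\frac{1+x}{3}\}\leq\delta(x)$ on $[1,d]$. Since $\delta$ is affine, the two subtracted terms are at most $\int_{0}^{j}\delta(h)$ and $\int_{j}^{L}\delta(h^{+})$, respectively. Now use \eqref{eq:psiphi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inc}}

We first show that every broad configuration satisfies
\begin{equation}\label{eq:growth}
\psi(1)-\psi(0)\geq\int_{0}^{1}(2-\delta(h))=\rho\Sigma(1)-c(\rho).
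\end{equation}
For $j_{0}\in(0,1)$, condition on a value $\tau$ of $\Theta_{j_{0}}$ and consider the configuration
\[
\big(\Lambda_{\tau,N^{j_{0}}}Z,\ N^{j_{0}}(\Theta-\tau)\big).
\]
By \eqref{eq:lorentz}, its functions $\Sigma$ and $\psi$ are $\Sigma(j_{0}+\cdot)$ and $\psi(j_{0}+\cdot)$, up to additive constants.

Let $j_{0}$ be a Lebesgue point of $h$ at which $\psi$ is differentiable. Apply Proposition \ref{prop:many} to the rescaled configuration, with $h_{0}$ slightly larger than $h(j_{0})$. For $d=2$ we get $\psi'(j_{0})\geq2-h(j_{0})$, which proves \eqref{eq:growth}. For $d\geq3$ we get
\begin{equation}\label{eq:good}
\psi'(j_{0})\geq2-\tfrac12h(j_{0})\geq2-\delta(h(j_{0}))\qquad\text{if }h(j_{0})<1.
\end{equation}

Let $d\geq3$, and let $A$ consist of $0$ and all Lebesgue points $j_{0}\in(0,1)$ of $h$ with $h(j_{0})<1$. For such a $j_{0}$, the rescaled configuration has $\Sigma(\sigma)>(d-1)\sigma$ for all small $\sigma$. The $N^{-\sigma}$-neighborhood of a sphere meets $O(N^{(d-1)\sigma})$ lattice cubes of side $N^{-\sigma}$ in $[0,1]^{d}$. By uniformity and a diagonal argument, the rescaled configuration is therefore broad. Corollary \ref{cor:broad} and continuity give
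\begin{equation}\label{eq:run}
\psi(j)-\psi(j_{0})\geq\int_{j_{0}}^{j}(2-\delta(h^{+}))\qquad(j_{0}\in\overline A,\ j>j_{0}).
\end{equation}
On a component of $(0,1)\setminus\overline A$ one has $h=h^{+}$ almost everywhere, and the left endpoint lies in $\overline A$. So \eqref{eq:run} gives the required growth across each component. At almost every point of $\overline A$ one has $\psi'\geq2-\delta(h)$: use \eqref{eq:good} where $h<1$, and differentiate \eqref{eq:run} where $h\geq1$. Since $\psi$ is Lipschitz, \eqref{eq:growth} follows.

Now suppose that the theorem fails for some $\veps$. Then there are counterexamples with $\veps_{1}\to0$, in which $N$ is as large as we like in terms of $\veps_{1}$ and $\veps_{2}$. A plank meets $O(1)$ cubes of a tiling by cubes of side $N^{2}$. So, after halving $\veps$, we may assume that $X$ lies in one such cube and that $\Gamma,\#\TT\leq N^{O(1)}$.

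Let $(Z,\Theta)$ be uniformly distributed on $\{(z,\theta):z\in X,\ \theta\in\Omega_{z}\}$. Carry out the uniformization of Section \ref{subsec:entropy} so slowly that each surviving value of $Z$ keeps a fraction at least $N^{-\veps_{2}/2}$ of its probability. By hypothesis (2), the resulting configuration is broad. Passing to limits of logarithms, we have $\Sigma(1)=\log_{N}\mu$, and sparseness gives $\psi(0)\geq-\log_{N}\Gamma$. The variable $\sB=\sB(0,1,2)$ is a plank in $\TT$. Hence, by \eqref{eq:growth},
\begin{align*}
\log_{N}\frac{\mu\,\#X}{\#\TT}&\leq H(Z,\Theta)-H(\sB)=H(Z\mid\sB)\leq d+2-\psi(1)\\
&\leq d+2+c(\rho)+\log_{N}\Gamma-\rho\log_{N}\mu.
\end{align*}
This is a contradiction. \qed

\section{Decoupling on sets of codimension one}\label{sec:dec}

In this section we prove the inequality in Theorem \ref{thm:dec}. Fix $2<p<q_{0}$, and put
\[
a:=\frac p2-1,\qquad\kappa_{i}:=1-\frac{p}{q_{i}}\quad(i=0,1),\qquad\rho:=\frac{a}{\kappa_{0}}.
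\]
Then $0<\kappa_{0}<\kappa_{1}$, and \eqref{eq:sstar} becomes
\[
2\gamma=\max\{0,\ (d-1)a-\kappa_{1},\ da-2\kappa_{0}\}.
\]
We claim that
\begin{equation}\label{eq:numer}
\kappa_{0}c(\rho)\leq2\gamma.
\end{equation}
This is immediate for $d\leq3$. For $d\geq4$, set $a_{1}=\frac{2}{(d-1)(d+2)}$ and $a_{2}=\frac{d}{d^{2}+2d+2}$. If $a\leq a_{1}$, then $\rho\leq\frac{d+2}{d^{2}-2}$ and $c(\rho)=0$. If $a\geq a_{2}$, then $\rho\geq\frac{d}{d+2}\geq\frac23$ and $\kappa_{0}c(\rho)=da-2\kappa_{0}$. Finally, $\kappa_{0}c(\rho)$ is convex in $a$, and it equals the affine function $(d-1)a-\kappa_{1}$ at $a_{1}$ and at $a_{2}$. This proves \eqref{eq:numer}.

\subsection{The induction}

Let $m\geq0$ be fixed, let $K$ be a large integer, and put $N=K^{m}$. We write $A\lessapprox B$ if $A\lesssim_{\veps}K^{\veps}B$ for all $\veps>0$. Implicit constants may depend on $m$, but exponents denoted by $C$ depend only on $d$ and $p$.

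Let $F=\sum_{\theta\in\Ga_{N}}F_{\theta}$, where $F_{\theta}$ has Fourier support in the dilate $K^{2}P_{\theta,N}$. For $\tau\in\Ga_{K}$, write $\theta\prec\tau$ if $\theta\in\tau+[0,1/K)^{d}$, and put $F_{\tau}:=\sum_{\theta\prec\tau}F_{\theta}$. By \eqref{eq:lorentz}, $F_{\tau}\circ\Lambda_{\tau,K}^{-1}$ is a function of the same kind, with $m-1$ in place of $m$.

Let $Q_{z}:=z+[0,1)^{d+2}$. Fix a Schwartz function $\chi$, with Fourier support in the unit ball and $|\chi|\geq1$ on $Q_{0}$, and put $\chi_{z}:=\chi(\cdot-z)$. Then $\chi_{z}F_{\tau}$ has Fourier support in $K^{2}P_{\tau,K}$, with a larger $C_{0}$. So \eqref{eq:BD} and Lemma \ref{lem:narrow} apply to these functions.

Let $\beta_{m}$ be the infimum of all $\beta\geq0$ with the following property: for every $m_{1}$, and all $\Gamma$-sparse $X$ with $\#X\leq K^{m_{1}}$,
\begin{equation}\label{eq:induct}
\sum_{z\in X}\|F\|_{L^{q_{1}}(Q_{z})}^{p}\lesssim_{m_{1}}K^{\beta}\,\Gamma^{\kappa_{1}}N^{2\gamma}\sum_{\theta}\|F_{\theta}\|_{p}^{p}.
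\end{equation}
By Bernstein's inequality, $\beta_{m}$ is finite. We shall prove that, for each $\veps>0$ and all large $m$,
\begin{equation}\label{eq:recursion}
\beta_{m}\leq\max\{\beta_{m-1},\ C+\veps m\}.
\end{equation}
It follows that $\beta_{m}=o(m)$.

The first ingredient is a weighted form of refined decoupling \cite{GIOW}.

\begin{lemma}\label{lem:refined}
Let $q=q_{0}$ and $E>0$. Let $g_{\theta}>0$ satisfy
\[
g_{\theta}(z')\leq(1+|\Lambda_{\theta,N}(z-z')|)^{E}g_{\theta}(z),
\]
and let $g=\sum_{\theta}g_{\theta}$. Here $\theta$ may range over any subset of $\Ga_{N}$ outside which $F_{\theta}=0$. Then
\[
\sum_{z\in\Z^{d+2}}g(z)^{1-q/2}\|\chi_{z}F\|_{q}^{q}\eqsim\int|F|^{q}g^{1-q/2}\lessapprox\sum_{\theta}\int|F_{\theta}|^{q}g_{\theta}^{1-q/2}.
\]
\end{lemma}

\begin{proof}
The first relation holds because $g(z')\lesssim(1+|z-z'|)^{E}g(z)$. For the second we induct on $m$, the case $m=0$ being trivial. Let $g_{\tau}=\sum_{\theta\prec\tau}g_{\theta}$. By \eqref{eq:BD} and H\"older's inequality,
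\[
\|\chi_{z}F\|_{q}^{q}\lessapprox\Big(\sum_{\tau}\|\chi_{z}F_{\tau}\|_{q}^{2}\Big)^{q/2}\leq g(z)^{q/2-1}\sum_{\tau}g_{\tau}(z)^{1-q/2}\|\chi_{z}F_{\tau}\|_{q}^{q}.
\]
Divide by $g(z)^{q/2-1}$ and sum over $z$. Then change variables by $\Lambda_{\tau,K}$ and apply the induction hypothesis.
\end{proof}

We use the lemma with the weights
\[
g_{\theta}(z):=\Big(\sup_{z'}\frac{|F_{\theta}(z')|}{(1+|\Lambda_{\theta,N}(z-z')|)^{d+3}}\Big)^{p/(1+\rho)},
\]
omitting those $\theta$ for which $F_{\theta}=0$. Since $1+\rho=p(q_{0}/2-1)/(q_{0}-p)$, we have $|F_{\theta}|^{q_{0}}g_{\theta}^{1-q_{0}/2}\leq g_{\theta}^{1+\rho}$. By Bernstein's inequality,
\begin{equation}\label{eq:peetre}
\mathcal{W}:=\sum_{\theta}\int g_{\theta}^{1+\rho}\lesssim K^{C}\sum_{\theta}\|F_{\theta}\|_{p}^{p}.
\end{equation}

Fix $\veps'>0$. For each $z\in X$ we construct a set $\mathcal{B}_{z}\subseteq\Ga_{K}$, with mass $\mathfrak{g}(z):=\sum_{\tau\in\mathcal{B}_{z}}g_{\tau}(z)$. Start with $\mathcal{B}_{z}=\Ga_{K}$. Suppose that $\mathfrak{g}(z)>\max_{\theta}g_{\theta}(z)$, and that the elements of $\mathcal{B}_{z}$ within $(1+\sqrt d)/K$ of some sphere carry at least a fraction $K^{-\veps'}$ of the mass. Then remove these elements, and repeat.

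The process stops after $O(K^{\veps'}\log K)$ steps. So on $Q_{z}$ the function $F$ is the sum of a broad part $\sum_{\tau\in\mathcal{B}_{z}}F_{\tau}$ and $O(K^{\veps'}\log K)$ narrow parts. As $\veps'$ is arbitrary, \eqref{eq:recursion} follows from \eqref{eq:broadpart} and \eqref{eq:narrowpart} below.

\subsection{The broad part}

Let $\veps_{1}$ be as in Theorem \ref{thm:inc}, and let $m\geq1/\veps_{1}$, so that $N^{-\veps_{1}}\leq1/K$. We claim that
\begin{equation}\label{eq:kakeya}
\sum_{z\in X}\mathfrak{g}(z)^{1+\rho}\lessapprox\Gamma N^{c(\rho)+\veps}\mathcal{W}.
\end{equation}
The points with $\mathfrak{g}(z)\leq\max_{\theta}g_{\theta}(z)$ contribute $O(\mathcal{W})$. For each other $z$, there are dyadic numbers $A$ and $\mu$ such that
\[
\Omega_{z}:=\{\theta:\theta\prec\tau\text{ for some }\tau\in\mathcal{B}_{z},\ A\leq g_{\theta}(z)<2A\}
\]
has between $\mu$ and $2\mu$ elements, and $A\mu\gtrsim\mathfrak{g}(z)/\log K$. By the stopping rule, a fraction $O(K^{-\veps'}\log K)$ of $\Omega_{z}$ lies within $1/K$ of any one sphere.

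Each $g_{\theta}$ is constant, up to a bounded factor, on every plank of direction $\theta$. Let $\TT_{A}$ be the set of planks on which $g_{\theta}\eqsim A$, and let $X_{A,\mu}$ be the set of points with parameters $A,\mu$. Theorem \ref{thm:inc} gives
\[
(A\mu)^{1+\rho}\,\#X_{A,\mu}\leq\Gamma N^{c(\rho)+\veps}A^{1+\rho}N^{d+2}\,\#\TT_{A}.
\]
There are $O(\log K)$ values of $\mu$, and $\sum_{A}A^{1+\rho}N^{d+2}\#\TT_{A}\lesssim\mathcal{W}$. This proves \eqref{eq:kakeya}.

By the inequalities of Bernstein and H\"older, and Lemma \ref{lem:refined} applied to each $F_{\tau}$,
\begin{align*}
\sum_{z\in X}\Big\|\sum_{\tau\in\mathcal{B}_{z}}F_{\tau}\Big\|_{L^{q_{1}}(Q_{z})}^{p}&\lesssim K^{C}\sum_{\tau}\sum_{z\in X:\,\tau\in\mathcal{B}_{z}}\|\chi_{z}F_{\tau}\|_{q_{0}}^{p}\\
&\lessapprox K^{C}\mathcal{W}^{1-\kappa_{0}}\Big(\sum_{z\in X}\mathfrak{g}(z)^{1+\rho}\Big)^{\kappa_{0}}.
\end{align*}
Using \eqref{eq:numer}, \eqref{eq:peetre}, \eqref{eq:kakeya} and $\Gamma\geq1$, we arrive at
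\begin{equation}\label{eq:broadpart}
\sum_{z\in X}\Big\|\sum_{\tau\in\mathcal{B}_{z}}F_{\tau}\Big\|_{L^{q_{1}}(Q_{z})}^{p}\lessapprox K^{C+\veps m}\,\Gamma^{\kappa_{1}}N^{2\gamma}\sum_{\theta}\|F_{\theta}\|_{p}^{p}.
\end{equation}

\subsection{The narrow parts}

For each $z\in X$, let $\mathcal{N}_{z}\subseteq\Ga_{K}$ lie within $O(1/K)$ of a sphere. We show that
\begin{equation}\label{eq:narrowpart}
\sum_{z\in X}\Big\|\sum_{\tau\in\mathcal{N}_{z}}F_{\tau}\Big\|_{L^{q_{1}}(Q_{z})}^{p}\lessapprox K^{\beta_{m-1}}\,\Gamma^{\kappa_{1}}N^{2\gamma}\sum_{\theta}\|F_{\theta}\|_{p}^{p}.
\end{equation}
By Lemma \ref{lem:narrow} and pigeonholing, for each $z$ there are a dyadic $M\lesssim K^{d-1}$ and a set $\Omega_{z}\subseteq\mathcal{N}_{z}$ of $M$ elements such that
\[
\Big\|\sum_{\tau\in\mathcal{N}_{z}}F_{\tau}\Big\|_{L^{q_{1}}(Q_{z})}^{p}\lessapprox M^{p/2}\min_{\tau\in\Omega_{z}}\|\chi_{z}F_{\tau}\|_{q_{1}}^{p}.
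\]
We may assume that $M$ does not depend on $z$. Put $\Gamma_{M}:=\Gamma M^{-1/(d-1)}$.

Let $1\leq r\leq K^{m_{1}}$ be dyadic, and tile $\R^{d+2}$ by cubes of side $rK$. Suppose that one of these cubes contains $n_{0}\geq1$ points of $X$. Let $Z$ be uniformly distributed on these points, and $\Theta$ on $\Omega_{Z}$. Divide lengths by $r$ and apply Lemma \ref{lem:slab} with $L=K$. Here
\[
\mathcal{D}(\varrho)\leq\frac{\Gamma r^{d+1}}{n_{0}\varrho},\qquad f(\varrho)\lesssim\min\Big\{1,\frac{\varrho^{d-1}}{M}\Big\},
\]
so $\mathcal{D}(\varrho)f(\varrho)\lesssim\Gamma_{M}r^{d+1}/n_{0}$ for all $\varrho\geq1$. Hence the expected number of points $z'\in X$ in the cube with $|V_{\Theta}(Z-z')|\leq r$ is $\lessapprox\Gamma_{M}(rK)^{d+1}$.

Discard a pair $(z,\tau)$, with $\tau\in\Omega_{z}$, if for some $r$ this number exceeds $(\log K)^{2}$ times its expectation. For large $K$, at most a quarter of the pairs are discarded. Let $X_{\tau}$ be the set of $z$ for which $(z,\tau)$ is kept. A translate of $\Lambda_{\tau,K}^{-1}B(0,r)$ meets $O(K)$ cubes of side $rK$, and $V_{\tau}$ varies by at most $2r$ on it. Therefore
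\begin{equation}\label{eq:newsparse}
\#\big(\Lambda_{\tau,K}X_{\tau}\cap B(z,r)\big)\lessapprox\Gamma_{M}K^{d+2}r^{d+1}\qquad(z\in\R^{d+2},\ r\geq1);
\end{equation}
for $r>K^{m_{1}}$ this is trivial. At least half of the points $z$ keep at least half of $\Omega_{z}$. Their contribution to \eqref{eq:narrowpart} is
\begin{equation}\label{eq:half}
\lessapprox M^{a}\sum_{\tau}\sum_{z\in X_{\tau}}\|\chi_{z}F_{\tau}\|_{q_{1}}^{p}.
\end{equation}
The other points are treated by repeating the argument $O(\log K)$ times.

The function $\chi$ decays rapidly and our hypotheses on $F$ are translation invariant. So in bounding \eqref{eq:half} we may replace $\|\chi_{z}F_{\tau}\|_{q_{1}}$ by $\|F_{\tau}\|_{L^{q_{1}}(Q_{z})}$. Each $Q_{z}$ meets $O(1)$ planks $T$ of scale $K$ and direction $\tau$. Sort these planks into $O(\log K)$ groups, according to the number $\eqsim\lambda K^{d+2}$ of cubes $Q_{z}$, $z\in X_{\tau}$, that they meet. For $T$ in such a group and $\widetilde F=F_{\tau}\circ\Lambda_{\tau,K}^{-1}$, H\"older's inequality gives
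\[
\sum_{z\in X_{\tau}}\|F_{\tau}\|_{L^{q_{1}}(Q_{z}\cap T)}^{p}\lesssim\lambda^{\kappa_{1}}K^{d+2}\|\widetilde F\|_{L^{q_{1}}(\Lambda_{\tau,K}T)}^{p}.
\]
By \eqref{eq:newsparse}, the unit cubes $\Lambda_{\tau,K}T$ in one group are indexed by a $\Gamma'$-sparse set, where $\Gamma'\lessapprox\Gamma_{M}/\lambda$. Apply \eqref{eq:induct} to $\widetilde F$ and undo the change of variables. The powers of $\lambda$ and of $K^{d+2}$ cancel, so \eqref{eq:half} is
\[
\lessapprox K^{\beta_{m-1}}M^{a-\kappa_{1}/(d-1)}\,\Gamma^{\kappa_{1}}(N/K)^{2\gamma}\sum_{\theta}\|F_{\theta}\|_{p}^{p}.
\]
Since $1\leq M\lesssim K^{d-1}$, we have $M^{a-\kappa_{1}/(d-1)}\lesssim K^{2\gamma}$. This proves \eqref{eq:narrowpart}, and with it \eqref{eq:recursion}.

\subsection{Conclusion of the proof}

In Theorem \ref{thm:dec}, split the cone into $O(1)$ sectors, rotate, and pass to the coordinates \eqref{eq:coord}. Given $m$, choose $K$ with $N=K^{m}\eqsim R^{1/2}$. After grouping $O(1)$ boxes together, we may assume that the Fourier supports lie in the boxes $P_{\theta,N}$.

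Now divide lengths by $K^{2}$. Each unit cube contains $O(K^{C})$ points of the rescaled set $X$, and the cubes that meet it are indexed by an $O(K^{C})$-sparse set. By Bernstein's inequality, $\sup_{Q_{z}}|F|\lesssim K^{C}\|\chi_{z}F\|_{q_{1}}$. So \eqref{eq:induct}, applied to translates of $F$, gives the desired inequality with constant $O(K^{C+\beta_{m}}R^{\gamma})$. As $\beta_{m}=o(m)$, this is $O(R^{\gamma+\veps})$ if $m$ is large. \qed

\section{Maximal theorems}\label{sec:max}

\subsection{The wave equation}\label{subsec:wave}

We prove \eqref{eq:wave} for $s>s_{*}(p)$. Since $\wave$ is bounded on $\Hs{s}$, the time intervals $[0,1]$ and $[1,2]$ are interchangeable. Low frequencies are covered by \eqref{eq:old}. By Littlewood--Paley decomposition, \eqref{eq:norm} and rescaling, it suffices to show that
\begin{equation}\label{eq:dyadic}
\big\|\sup_{0\leq t\leq R}|\wave f|\big\|_{p}^{p}\lesssim R^{1+\gamma+\veps}\sum_{\nu}\|\chi_{\nu}(D)f\|_{p}^{p}
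\end{equation}
if $\widehat f$ is supported where $1\leq|\xi|\leq2$ and the sectors have aperture $R^{-1/2}$. Indeed, $(1+\gamma)/p=s_{*}(p)+s(p)$.

Tile $\Rn$ by cubes $B$ of side $R$. Let $\phi_{B}$ be a Schwartz function adapted to $B\times[0,R]$, with $|\phi_{B}|\geq1$ there and with Fourier support in $B(0,1/R)$. For each unit cube $Q\subseteq B$, choose a point of $Q\times[0,R]$ at which $|\wave f|$ is at least half its supremum on that set. These points form a set $X$ as in Theorem \ref{thm:dec}. Apply that theorem to the functions $\phi_{B}\wave\chi_{\nu}(D)f$, and sum over $B$. On the $\nu$th sector, $\wave$ acts by convolution with a kernel of $L^{1}$ norm $O((1+|t|/R)^{C})$. Hence
\[
\sum_{B}\|\phi_{B}\wave\chi_{\nu}(D)f\|_{L^{p}(\R^{n+1})}^{p}\lesssim R\|\chi_{\nu}(D)f\|_{p}^{p},
\]
and \eqref{eq:dyadic} follows.

\subsection{Spherical means of complex order}

For $\alpha\in\mathbb{C}$, Stein's mean $\Ma_{t}^{\alpha}$ is a nonzero multiple of $m_{\alpha}(tD)$, where $m_{\alpha}(\xi)=|\xi|^{1-n/2-\alpha}J_{n/2+\alpha-1}(|\xi|)$. The usual spherical mean is the case $\alpha=0$. Put $\beta:=-\frac{n-1}{2}-\alpha$. By the asymptotics of Bessel functions,
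\begin{equation}\label{eq:bessel}
m_{\alpha}(\xi)=\sum_{\pm}e^{\pm i|\xi|}\big(c_{\pm}|\xi|^{\beta}+r_{\pm}(\xi)\big)\qquad(|\xi|\geq1),
\end{equation}
where $c_{\pm}\neq0$ and $r_{\pm}\in S^{\Real\beta-1}$.

\begin{corollary}\label{cor:means}
Let $n\geq3$, $2<p<\frac{2(n+1)}{n-1}$ and $s>s_{*}(p)-\frac{n-1}{2}-\Real\alpha$. Then
\begin{equation}\label{eq:means}
\big\|\sup_{1\leq t\leq2}|\Ma_{t}^{\alpha}f|\big\|_{p}\lesssim\|f\|_{\Hs{s}}\qquad(f\in\Sw(\Rn)).
\end{equation}
\end{corollary}

\begin{proof}
Low frequencies are covered by \cite[Proposition 3.12]{GLRS}. At high frequencies, the leading terms in \eqref{eq:bessel} give $c_{\pm}t^{\beta}e^{\pm it\sqrt{-\Delta}}|D|^{\beta}f$, to which \eqref{eq:wave} or its complex conjugate applies. The remainders are controlled by \eqref{eq:old}, since $1/p-1<0<s_{*}(p)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The conditions corresponding to the first term in \eqref{eq:sstar} are necessary by \cite[Theorem 4.5 and Proposition 4.11]{GLRS}. We now treat the other two terms.

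\subsection{The wave equation}

\begin{proposition}\label{prop:sharp}
Let $p>2$, and let $\mathcal{C}$ be a conic neighborhood of $(0,\dots,0,1)$. Suppose that, for every ball $B$,
\begin{equation}\label{eq:local}
\big\|\sup_{1\leq t\leq2}|\wave f|\big\|_{L^{p}(B)}\lesssim_{B}R^{s}\|f\|_{\Hp}
\end{equation}
for all large $R$ and all $f\in\Sw(\Rn)$ with Fourier support in $\mathcal{C}\cap\{|\xi|\eqsim R\}$. Then
\[
s\geq\max\Big\{\frac{n-1}{2(n+1)},\ \frac1p-\frac1{2n}\Big\}.
\]
\end{proposition}

\begin{proof}
We rescale to frequency one and times $t\in[R,2R]$, and write $e(x)=e^{2\pi ix}$. Let $k\in\{d-1,d\}$, $N=R^{1/2}$ and $Q=N^{d/(k+2)}$. Split vectors in $\R^{d}$ as $y=(y',y'')\in\R^{k}\times\R^{d-k}$. Let $c_{0}>0$ be small in terms of $\mathcal{C}$, and let $c>0$ be much smaller. Take $\eta_{0}$ with $\eta_{0}'\in[0,c_{0}]^{k}$ to be chosen, and with $\eta_{0}''=c_{0}$ if $k=d-1$.

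Let $\phi$ and $g$ be non-negative test functions with integral one, supported in balls around the origin of radius $c_{0}$ and $c$, respectively. Define
\[
u(z):=\sum_{\mathbf{m}\in\Z^{k}}\phi\Big(\frac{\mathbf{m}}{N}\Big)\int_{\R^{d+1}}e\Big(\big(1+\tfrac{\varsigma}{R}\big)V_{\eta_{0}+(\mathbf{m}/N+\zeta'/R,\ \zeta''/N)}(z)\Big)g(\varsigma,\zeta)\,\ud\varsigma\,\ud\zeta.
\]
Then $u=\wave f$ for a Schwartz function $f=\sum_{\mathbf{m}}f_{\mathbf{m}}$ with Fourier support in $\mathcal{C}$. Each $f_{\mathbf{m}}$ meets $O(1)$ sectors of aperture $1/N$, and conversely. Moreover, $\|f_{\mathbf{m}}\|_{\infty}\lesssim1$ and $\|f_{\mathbf{m}}\|_{2}^{2}\lesssim R^{n}N^{k-d}$. Hence
\begin{equation}\label{eq:data}
\sum_{\nu}\|\chi_{\nu}(D)f\|_{p}^{p}\lesssim R^{n}N^{2k-d}.
\end{equation}

Let $w_{i}=Rb_{i}/q_{i}$ enumerate the numbers in $[\frac43R,\frac53R]$ for which $b_{i}\in\Z$ and $q_{i}\in[Q,2Q]$ is prime. There are $\gtrsim Q^{2}/\log Q$ of them, and they are $\gtrsim R/Q^{2}$-separated. Let $Y_{i}$ be the set of $y\in\R^{d}$ for which $\tilde y:=y+2w_{i}\eta_{0}$ satisfies
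\[
|\tilde y'|\leq R,\qquad\dist(\tilde y',Nq_{i}^{-1}\Z^{k})\leq c,\qquad|\tilde y''|\leq N.
\]

Let $z=(v,y,w_{i})$ with $y\in Y_{i}$ and $|v|\lesssim R$. Then the phase in the definition of $u$ equals, for some $\mathbf{a}\in\Z^{k}$,
\[
V_{\eta_{0}}(z)+\frac{\mathbf{a}\cdot\mathbf{m}+b_{i}|\mathbf{m}|^{2}}{q_{i}}+P_{\varsigma,\zeta}\Big(\frac{\mathbf{m}}{N}\Big),
\]
where $P_{\varsigma,\zeta}$ is a quadratic polynomial with coefficients $O(c)$. Split $\mathbf{m}$ into residue classes modulo $q_{i}$ and use Poisson summation. Since $Q\leq N^{d/(d+1)}$, the sum over $\mathbf{m}$ equals $e(V_{\eta_{0}}(z))(N/q_{i})^{k}(1+O(c))$ times a complete Gauss sum. That Gauss sum has modulus $q_{i}^{k/2}$ and does not depend on $(\varsigma,\zeta)$. Thus
\begin{equation}\label{eq:gauss}
|u(z)|\gtrsim N^{k}Q^{-k/2}.
\end{equation}

Next we choose $\eta_{0}'$ so that the $Y_{i}$ have a large union. One has $|Y_{i}|\eqsim Q^{k}N^{d}$, so $\sum_{i}|Y_{i}|\gtrsim R^{d}/\log R$. If $k=d-1$, then $Y_{i}\cap Y_{j}\neq\emptyset$ forces $|w_{i}-w_{j}|\lesssim N$. So, for either value of $k$, each $Y_{i}$ can meet only $O(Q^{2}N^{k-d})$ of the $Y_{j}$. For $i\neq j$ one has $|w_{i}-w_{j}|\gtrsim N/Q$, and therefore the average of $|Y_{i}\cap Y_{j}|$ over $\eta_{0}'$ is $O((Q/N)^{k}|Y_{i}|)$. Since $Q^{k+2}=N^{d}$, some $\eta_{0}'$ satisfies $\sum_{i,j}|Y_{i}\cap Y_{j}|\lesssim\sum_{i}|Y_{i}|$. By Cauchy--Schwarz, $|\bigcup_{i}Y_{i}|\gtrsim R^{d}/\log R$.

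If $2(x_{1},\dots,x_{d})\in Y_{i}$ and $|x_{n}|\leq R/3$, then \eqref{eq:gauss} holds at the time $t=w_{i}+x_{n}\in[R,2R]$. So the maximal function is $\gtrsim N^{k}Q^{-k/2}$ on a subset of $B(0,CR)$ of measure $\gtrsim R^{n}/\log R$. Together with \eqref{eq:norm}, \eqref{eq:local} and \eqref{eq:data}, this gives
\[
R^{p(s+s(p))}\gtrsim(N^{k}Q^{-k/2})^{p}N^{d-2k}/\log R.
\]
Letting $R\to\infty$, we find
\[
2s\geq k-\frac{kd}{2(k+2)}-\frac d2+\frac{2(d-k)}{p}.
\]
For $k=d$ this says $s\geq\frac{n-1}{2(n+1)}$, and for $k=d-1$ it says $s\geq\frac1p-\frac1{2n}$.
\end{proof}

This completes the proof of Theorem \ref{thm:wave}. It also shows that $\gamma$ is optimal in Theorem \ref{thm:dec}: by Section \ref{subsec:wave}, a smaller exponent would give \eqref{eq:wave} for some $s<s_{*}(p)$.

\subsection{Spherical means}

\begin{corollary}\label{cor:sharp}
Let $n\geq3$ and $2<p<\frac{2(n+1)}{n-1}$. If \eqref{eq:means} holds, then $s\geq s_{*}(p)-\frac{n-1}{2}-\Real\alpha$.
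\end{corollary}

\begin{proof}
As in \cite[Section 4]{GLRS}, we separate the two half-waves by localization. Put $s':=\max\{s-\Real\beta,0\}$. It suffices to prove \eqref{eq:local} with exponent $s'$, for a narrow cone $\mathcal{C}$ and all balls $B=B(x_{0},\frac1{10})$.

Let $\chi$ be a test function supported in $\{x:(x-x_{0})_{n}>0\}$ and equal to one within distance $\frac12$ of the segment $x_{0}+\{0\}^{d}\times[1,2]$. Let $f$ be as in Proposition \ref{prop:sharp}, and put $f_{1}:=\chi|D|^{-\beta}f$. Up to a rapidly decaying error, $f_{1}$ has Fourier support in a slightly larger sector. For such data, integration by parts shows that $e^{\pm it\sqrt{-\Delta}}f_{1}(x)$ depends only on $f_{1}$ near $x\pm(0,\dots,0,t)$, again up to a rapidly decaying error. So on $B\times[1,2]$, \eqref{eq:bessel} gives
\[
m_{\alpha}(tD)f_{1}=c_{+}t^{\beta}\wave f+\sum_{\pm}e^{\pm it\sqrt{-\Delta}}r_{\pm}(tD)f_{1}+O(R^{-1}\|f\|_{\Hp}).
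\]
By \eqref{eq:means}, the maximal function of the left-hand side has $L^{p}$ norm $O(R^{s'}\|f\|_{\Hp})$. By \eqref{eq:old}, the maximal function of the sum over $\pm$ has $L^{p}$ norm $O(\|f\|_{\Hp})$. This proves \eqref{eq:local}.
\end{proof}

Theorem \ref{thm:sphere} is the case $\alpha=0$ of Corollaries \ref{cor:means} and \ref{cor:sharp}.

\begin{thebibliography}{99}

\bibitem{B86} J.~Bourgain. Averages in the plane over convex curves and maximal operators. \emph{J. Anal. Math.}, 47:69--85, 1986.

\bibitem{B16} J.~Bourgain. A note on the Schr\"odinger maximal function. \emph{J. Anal. Math.}, 130:393--396, 2016.

\bibitem{BD} J.~Bourgain and C.~Demeter. The proof of the $l^{2}$ decoupling conjecture. \emph{Ann. of Math. (2)}, 182:351--389, 2015.

\bibitem{BG} J.~Bourgain and L.~Guth. Bounds on oscillatory integral operators based on multilinear estimates. \emph{Geom. Funct. Anal.}, 21:1239--1295, 2011.

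\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov. Lower bounds for incidences. \emph{Invent. Math.}, 240, 2025.

\bibitem{CS} M.~Cs\"ornyei and D.~M. Stull. Hyperplane incidences and distance sets in higher dimensions. arXiv:2609.38742.

\bibitem{DKWZ} X.~Du, J.~Kim, H.~Wang and R.~Zhang. Lower bounds for estimates of the Schr\"odinger maximal function. \emph{Math. Res. Lett.}, 27, 2020.

\bibitem{DORZ} X.~Du, Y.~Ou, K.~Ren and R.~Zhang. Weighted refined decoupling estimates and application to Falconer distance set problem. arXiv:2309.04501.

\bibitem{DZ} X.~Du and R.~Zhang. Sharp $L^{2}$ estimates of the Schr\"odinger maximal function in higher dimensions. \emph{Ann. of Math. (2)}, 189:837--861, 2019.

\bibitem{Falconer} K.~J. Falconer. Hausdorff dimension and the exceptional set of projections. \emph{Mathematika}, 29:109--115, 1982.

\bibitem{Gan} S.~Gan. Furstenberg set problem and exceptional set estimate in prime fields: dimension two implies higher dimensions. arXiv:2409.11637.

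\bibitem{GHLW} S.~Gan, D.~He, X.~Li and S.~Wu. On local smoothing estimates for wave equations. arXiv:2502.05973.

\bibitem{GLRS} A.~Ghosh, N.~Liu, J.~Rozendaal and L.~Song. Spherical maximal functions and Hardy spaces for Fourier integral operators. arXiv:2401.16955.

\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang. On Falconer's distance set problem in the plane. \emph{Invent. Math.}, 219:779--830, 2020.

\bibitem{GSW} L.~Guth, N.~Solomon and H.~Wang. Incidence estimates for well spaced tubes. \emph{Geom. Funct. Anal.}, 29:1844--1863, 2019.

\bibitem{GWZ} L.~Guth, H.~Wang and R.~Zhang. A sharp square function estimate for the cone in $\R^{3}$. \emph{Ann. of Math. (2)}, 192:551--581, 2020.

\bibitem{Harris} T.~L.~J. Harris. Improved decay of conical averages of the Fourier transform. arXiv:1806.08051.

\bibitem{HPR} A.~Hassell, P.~Portal and J.~Rozendaal. Off-singularity bounds and Hardy spaces for Fourier integral operators. \emph{Trans. Amer. Math. Soc.}, 373:5773--5832, 2020.

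\bibitem{Kim} J.~Kim. Weighted decoupling with lower-dimensional frequency localization. arXiv:2605.02246.

\bibitem{LSSY} N.~Liu, M.~Shen, L.~Song and L.~Yan. $L^{p}$ bounds for Stein's spherical maximal operators. \emph{Math. Ann.}, 390:5235--5255, 2024.

\bibitem{OpenAI} OpenAI. Local smoothing for the Euclidean wave equation. Preprint, github.com/openai/math, October 2026.

\bibitem{OS} T.~Orponen and P.~Shmerkin. Projections, Furstenberg sets, and the $ABC$ sum-product problem. arXiv:2301.10199.

\bibitem{RW} K.~Ren and H.~Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

\bibitem{Roz} J.~Rozendaal. Local smoothing and Hardy spaces for Fourier integral operators. \emph{J. Funct. Anal.}, 283:109721, 2022.

\bibitem{Schippa} R.~Schippa. Weighted decoupling inequalities via fractal bilinear Kakeya estimates. arXiv:2610.32655.

\bibitem{Smith} H.~F. Smith. A Hardy space for Fourier integral operators. \emph{J. Geom. Anal.}, 8:629--653, 1998.

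\bibitem{Stein} E.~M. Stein. Maximal functions. I. Spherical means. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 73:2174--2175, 1976.

\bibitem{WW} H.~Wang and S.~Wu. Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities. arXiv:2411.08871.

\end{thebibliography}

\end{document}
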